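\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cen}{\chi_{\mathrm{cen}}}
\newcommand{\lin}{\chi_{\mathrm{lin}}}

\title[Separating linear and centered colorings with an antichain]
{Separating linear and centered colorings\\ with an antichain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hodor and Micek showed that a graph with a linear $k$-coloring can need
$(\frac12-o(1))k^2/\log k$ colors in a centered coloring. We prove this, with
the same constant, by one short induction that uses only the definitions. The
main change is to label the connecting paths of the construction by pairwise
incomparable sets of colors. Our examples can be taken to be line graphs of
trees. An independent appendix shows that the bound is asymptotically optimal
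for that class.
\end{abstract}

\maketitle

\section{Introduction}

In a vertex-colored graph, a \emph{center} of a subgraph $H$ is a vertex whose
color appears exactly once in $H$. The coloring is \emph{centered} if every
connected subgraph has a center, and \emph{linear} if every path has a center.
The least numbers of colors in such colorings of $G$ are denoted by $\cen(G)$,
which is the treedepth of $G$, and $\lin(G)$. Paths and connected graphs are
nonempty, and logarithms are binary.

\subsection*{Known results}
Linear colorings were studied under another name by Cheilaris and
T\'oth~\cite{CT}. Kun, O'Brien, Pilipczuk and Sullivan~\cite{KOPS} bounded
$\cen$ by a polynomial in $\lin$, gave graphs with $\cen/\lin$ tending to $2$,
and conjectured that $\cen\le 2\lin$. The best general upper bound we know of
is $\cen\le\lin^{10}(\log\lin)^{O(1)}$~\cite{BDHJM,CNP}, and $\cen=O(\lin^2)$
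holds for chordal graphs~\cite{HKMR}.

Hodor and Micek~\cite{HM} disproved the conjecture, with a construction they
credit to OpenAI's GPT-5.6 Sol Pro. Their theorem gives graphs $G_k$ and an
increasing sequence of positive integers $x_k$ with $x_{k+1}/x_k\to1$ such that
$\lin(G_k)\le x_k$ and $\cen(G_k)\ge(\frac12-o(1))x_k^2/\log x_k$. Their graphs
are chordal. We know of no other proof of this result.

\subsection*{What is new}
We give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$ there is a graph $G$ with $\lin(G)\le k$ and
\[
\cen(G)\ge\Bigl(\frac12-o(1)\Bigr)\frac{k^2}{\log k}
\qquad(k\to\infty).
\]
\end{theorem}

This gives the full statement of~\cite{HM}, with $x_k=k+1$.
Section~\ref{sec:proof} is the entire proof. Section~\ref{sec:comparison} says
what it takes from~\cite{HM} and which steps it eliminates. Two side results
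are also new: the examples can be line graphs of trees, and for such graphs the
bound is optimal, including the constant $\frac12$.

\section{The proof}\label{sec:proof}

\begin{proposition}\label{prop:main}
If $k$ and $r$ are positive integers with $k\le\binom{2r}{r}$, then some
connected graph $G$ has $\lin(G)\le k$ and $\cen(G)\ge \frac{k^2}{4r}-k$.
\end{proposition}

\begin{proof}
Fix $r$ and use induction on $k$. If $k\le 2r$, take a single vertex. Otherwise
let $p=k-2r$, and let $F$ be the graph obtained for $p$. Take a clique $K$ on
$p$ vertices and $p$ disjoint copies of $F$. To form $G$, link each vertex of
$K$ to one vertex of its own copy of $F$ by a path with $r$ new internal
vertices. Call these $r$ vertices a \emph{stem}.

\smallskip
\emph{A linear coloring.}
Color $K$ and each copy of $F$ linearly, all with the same $p$ colors. Give the
$p$ stems different $r$-element subsets of the other $2r$ colors, one color per
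vertex. A path that leaves $K$ along a stem cannot return to $K$, so any path
$P$ meets at most two stems.
\begin{itemize}
\item Suppose $P$ contains a whole stem. Distinct $r$-element sets are
incomparable, so this stem has a color missing from the other stem that $P$
meets, if there is one. That color appears exactly once on $P$.
\item Otherwise $P$ does not cross any stem. So either $P$ lies within a stem,
where all colors are distinct, or deleting its stem vertices leaves a path in
$K$ or in one copy of $F$. A center of that path is a center of $P$.
\end{itemize}
Hence $\lin(G)\le k$.

\smallskip
\emph{Centered colorings.}
A \emph{branch} is a vertex of $K$ together with its stem and its copy of $F$.
Every nonempty union of branches induces a connected graph. Given a centered
coloring of $G$, repeatedly pick a center of the remaining graph and delete its
branch. Each deletion makes a color disappear, and after $p-1$ deletions a copy
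of $F$ is still present. Therefore
\[
\cen(G)\ \ge\ \cen(F)+p-1\ \ge\ \frac{p^2}{4r}-1
\ =\ \frac{k^2}{4r}-k+r-1\ \ge\ \frac{k^2}{4r}-k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k$ is large. Put $r=\lceil\frac12\log k+\log\log k\rceil$.
The middle binomial coefficient is the largest, so
$\binom{2r}{r}\ge\frac{4^r}{2r+1}\ge\frac{k(\log k)^2}{2r+1}\ge k$.
Apply Proposition~\ref{prop:main} and note that $4r=(2+o(1))\log k$.
\end{proof}

\section{Comparison with the earlier proof}\label{sec:comparison}

From~\cite{HM} we keep the scheme of hanging copies of a graph from a clique by
paths labeled with sets of new colors, and the deletion of the branch that
contains a center. Three parts of that proof are no longer needed.

\begin{enumerate}
\item \emph{Coordinating the colorings of the clique and the copies.}
In~\cite{HM} the labels are distinct but may be nested. A path that crosses one
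stem and stops inside another may then have no unique stem color. To handle
this, that proof spends an extra color and gives the $i$th copy of $F$ its own
palette, which avoids the color of the $i$th clique vertex. The verification
has six cases, counting subcases. We take the labels from the middle layer of
the Boolean lattice, the classical antichain of Sperner's theorem. Crossing a
single stem now guarantees a center, so the clique and the copies can carry
arbitrary linear colorings from one palette.

\item \emph{The auxiliary graph.}
The lower bound in~\cite{HM} is proved for a second, contracted construction
with universal vertices, and is transferred by the minor-monotonicity of
treedepth. We argue in $G$ itself and quote no result about treedepth.

\item \emph{The asymptotic lemma.}
In~\cite{HM} the number of new colors varies from level to level. This leads to
two coupled recurrences, which are compared using the mean value theorem and a
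Stolz--Ces\`aro argument. We use the same $r$ at every level, and that lemma is
replaced by expanding $(k-2r)^2$.
\end{enumerate}

The examples can be taken to be line graphs of trees, so they are chordal and
also claw-free. Indeed, a single vertex is the line graph $L(K_2)$. Suppose that
$F=L(T)$ for a tree $T$. Take $p$ paths of $r+1$ edges that share only a common
starting vertex, and identify the far end of each with a leaf of its own copy
of $T$. The line graph of this tree is a valid choice of $G$ in
Proposition~\ref{prop:main}.

\appendix
\section{Optimality for line graphs of trees}

This appendix is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}
If $T$ is a tree and $\lin(L(T))\le k$, then
$\cen(L(T))\le(\frac12+o(1))k^2/\log k$.
\end{theorem}

\begin{proof}
Assume that $T$ has an edge. Give each subtree $S$ the weight
$W(S)=\sum_{x\in V(S)}2^{\deg_T(x)}$.

\smallskip
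\emph{Step 1: $W(T)\le4(k+1)2^k$.}
We extend the standard parity embedding of a tree in a hypercube
(see~\cite[Theorem~2.2]{BMWW}). View a linear $k$-coloring of $L(T)$ as an
edge-coloring of $T$. For an edge set $A$, let $\sigma(A)\in\mathbb F_2^k$
record the parity of the number of edges of each color. Then $\sigma(A)\ne0$
whenever $A$ is the vertex set of a path in $L(T)$. Root $T$, and let $\pi(x)$
be the value of $\sigma$ on the path from the root to $x$. The path from $x$ to
$y$ has value $\pi(x)+\pi(y)$, so $\pi$ is injective and $|V(T)|\le2^k$.

If $x$ has $n$ descendants, counting itself, define its \emph{rank} to be
$\lfloor\log n\rfloor\in\{0,\dots,k\}$. Let $E_x$ be the set of edges from $x$
to children of smaller rank. At most one child has the same rank as $x$, so
$|E_x|\ge\deg_T(x)-2$.

We claim that the vectors $\pi(x)+\sigma(A)$, with $x$ of one fixed rank and
$A\subseteq E_x$, are all distinct. For a single $x$ this holds because the
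edges at $x$ have distinct colors. Let $x\ne y$ have equal rank, and let
$A\subseteq E_x$ and $B\subseteq E_y$. The path from $x$ to $y$ avoids
$E_x\cup E_y$, since all vertices below those edges have smaller rank. Listing
$A$, then the edges of this path, then $B$ gives a path in $L(T)$. Thus
$\sigma(A)+\pi(x)+\pi(y)+\sigma(B)\ne0$, which proves the claim. Each of the
$k+1$ ranks therefore contributes at most $4\cdot2^k$ to $W(T)$.

\smallskip
\emph{Step 2: a centered coloring.}
For real $t,w\ge1$ put
\[
\rho(t)=\max\Bigl\{\frac{j}{\log j}: j\in\mathbb Z,\ j\ge2,\ j-\log j\le t\Bigr\},
\qquad \Phi(w)=\int_1^w\rho(t)\,dt .
\]
The largest admissible $j$ is asymptotic to $t$, so $\rho(t)\sim t/\log t$ and
$\Phi(w)\sim w^2/(2\log w)$. For an integer $j$ with $2\le j\le w$ we have
$\rho\ge j/\log j$ on $[w-\log j,w]$, and hence
\begin{equation}\label{eq:phi}
\Phi(w-\log j)\le\Phi(w)-j .
\end{equation}

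We show by induction that $\cen(L(S))\le\Phi(w)$ for every subtree $S$, where
$w=\log W(S)$. If $S$ has no edge, no colors are needed. Otherwise let $x$ be a
weighted centroid of $S$, so that every component of $S-x$ has weight at most
$W(S)/2$. List these components as $S_1,\dots,S_d$ by nonincreasing weight, and
let $e_i$ be the edge from $x$ to $S_i$. For $j=\max(i,2)$ we have
$W(S_i)\le W(S)/j$. Also $j\le w$, because $W(S)\ge\max(2^d,4)$. By induction
and~\eqref{eq:phi}, $0\le\cen(L(S_i))\le N-i$, where $N=\lfloor\Phi(w)\rfloor$.

Give $e_i$ the color $i$, and give $L(S_i)$ a centered coloring from
$\{i+1,\dots,N\}$. A connected subgraph of $L(S)$ that does not lie in a single
$L(S_i)$ contains some $e_i$, and it meets $L(S_h)$ only if it contains $e_h$.
Its $e_i$ of least index is therefore a center. This completes the induction.
By Step~1,
\[
\cen(L(T))\le\Phi\bigl(k+\log(4k+4)\bigr)
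=\Bigl(\frac12+o(1)\Bigr)\frac{k^2}{\log k}.\qedhere
\]
\end{proof}

\end{document}
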